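# A short algebraic proof of the completion theorem for generalized Bosbach states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Georgescu and Mureşan constructed the completion of a residuated lattice with respect to a generalized Bosbach state and proved its universal property. We give a short, self-contained proof of their theorem. In a single quotient of an algebra of double sequences, equivalence, convergence and the Cauchy condition all become equations. The completion is then a subalgebra of this quotient. The extended state and the universal morphism both arise by restricting an entrywise map. No limit laws are needed.

## 1. The theorem

A *residuated lattice* is a bounded lattice with a commutative monoid product, whose unit is the top element $1$, and an operation $\to$ such that $ab\le c$ iff $a\le b\to c$. Put
$$\neg a=a\to0,\qquad a\leftrightarrow b=(a\to b)\wedge(b\to a).$$
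The lattice is *involutive* if $\neg\neg a=a$ for all $a$. *Morphisms* preserve $\vee,\wedge,\cdot,\to,0,1$.

Throughout, *state* means an order-preserving generalized Bosbach state of type I. This is an order-preserving map $s:A\to L$ between residuated lattices with $s(0)=0$, $s(1)=1$ and
$$s(a\to b)=s(a)\to s(a\wedge b).\tag{S}$$
It is *faithful* if $s(a)=1$ implies $a=1$. Put $\rho_s(a,b)=s(a\leftrightarrow b)$.

Call an increasing sequence in $L$ with supremum $1$ a *gauge*. For $x,y\in A^{\mathbb N}$ and $a\in A$, we define:

- $x\sim y$ if there is a gauge $c$ with $\rho_s(x_n,y_n)\ge c_n$ for all $n$;
- $x$ *$\rho_s$-converges to $a$* if $x\sim(a,a,\dots)$;
- $x$ is *$\rho_s$-Cauchy* if there is a gauge $c$ with $\rho_s(x_n,x_k)\ge c_n$ for all $k\ge n$.

The lattice $A$ is *$\rho_s$-complete* if every $\rho_s$-Cauchy sequence $\rho_s$-converges.

For $s=\mathrm{id}_L$ these are the notions of Georgescu and Popescu [4]. In that case we write $\lim$ for the limit and say *Cauchy-complete*. Since $l\leftrightarrow1=l$, a sequence in $L$ has limit $1$ iff it dominates a gauge. Thus $x\sim y$ means $\lim\rho_s(x_n,y_n)=1$, as in [1]. The Cauchy condition is written in [1] as a double limit, which [1, Remark 6.1] identifies with the gauge form. Section 5 treats the double-limit form as well.

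**Theorem** ([1, Theorem 6.21], with uniqueness added in (7)). *Let $s:A\to L$ be a state, with $L$ Cauchy-complete. Let $\tilde A_s$ be the set of $\sim$-classes $[x]$ of $\rho_s$-Cauchy sequences, with termwise operations, and put*
$$\varphi_s(a)=[(a,a,\dots)],\qquad \tilde s[x]=\lim s(x_n),\qquad \tilde\rho_s([x],[y])=\lim\rho_s(x_n,y_n).$$
*All these objects are well defined, and:*

1. *$\tilde A_s$ is a residuated lattice, and it is involutive if $L$ is.*
2. *$\tilde s$ is a faithful state.*
3. *$\varphi_s$ is a morphism and $\tilde s\varphi_s=s$.*
4. *$\varphi_s$ is injective iff $s$ is faithful.*
5. *$\tilde\rho_s=\rho_{\tilde s}$.*
6. *If $(x_n)$ $\rho_s$-converges to $a$, then $(\varphi_s(x_n))$ $\tilde\rho_s$-converges to $\varphi_s(a)$.*
7. *Let $m:C\to L$ be a faithful state with $C$ $\rho_m$-complete, and let $f:A\to C$ be a morphism with $mf=s$. Then there is a unique morphism $\tilde f:\tilde A_s\to C$ with $m\tilde f=\tilde s$ and $\tilde f\varphi_s=f$.*

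## 2. Previous work and what is new

The theorem is due to Georgescu and Mureşan [1]; the journal treatment, with Ciungu, is [2]. It generalizes Leuştean's metric completion of an MV-algebra with a state [5]. Uniqueness in (7) was Open Problem 6.22 of [1] and, to my knowledge, was first proved by Zhou and Zhao [6]. I know of no proof by a method other than that of [1]. I have not seen the full texts of [2] and [6], so the comparison below is with [1].

**What is new is the proof.** Its main point is that the Cauchy sequences are exactly the sequences on which two morphisms agree. This has the following effect.

| In [1] | Here |
|---|---|
| Limit laws in $L$, imported from [4], and limit laws in $A$ (6.2, 6.4, 6.9) | Not needed; uniqueness of limits is statement (4) |
| Estimates for $\rho_s$ (6.6, 6.7), used to show that the Cauchy sequences form an algebra and that $\sim$ is a congruence | An equalizer is a subalgebra and a kernel is a congruence |
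| Construction of $\tilde s$ (6.19, 6.20), and a separate construction of $\tilde f$, each with its own checks | One extension step, applied twice |
| A separate existence and well-definedness proof for $\tilde\rho_s$ (6.17 and preceding text) | A special case of the formula for $\tilde s$ |

The proof uses one textbook fact about filters and one short lemma. Both are proved in Section 3, so no result of [1] or [4] is assumed.

Some ingredients are old. The inequalities in part (a) of the Lemma occur in [1, Proposition 3.15], and part (b) underlies the limit laws of [4]. Factoring a state through a filter occurs in [1, Section 4]. Locating a completion inside a quotient of a power is familiar from reduced powers and nonstandard hulls.

## 3. Preliminaries

We freely use the immediate consequences of residuation. For example, the product is monotone and distributes over joins, $a\to b$ is monotone in $b$, and $a\le b$ iff $a\to b=1$. Also $a\to(a\wedge b)=a\to b$, so every morphism is a state. Powers and subalgebras of residuated lattices are residuated lattices.

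A *filter* is an upward closed subset that contains $1$ and is closed under products. The following is standard; see [3].

**Fact.** *If $F$ is a filter of $B$, then the relation $a\leftrightarrow b\in F$ is a congruence. The quotient $B/F$ is a residuated lattice, and the class of $1$ is $F$.*

*Proof.* The relation says that $ea\le b$ and $eb\le a$ for some $e\in F$, so it is an equivalence relation. It is a congruence because $ea\le b$ implies
$$e(a\circ c)\le b\circ c\quad(\circ\in\{\vee,\wedge,\cdot\}),\qquad e(c\to a)\le c\to b,\qquad e(b\to c)\le a\to c.$$
We have $a/F\le b/F$ iff $a\leftrightarrow(a\wedge b)=a\to b$ lies in $F$. So residuation in $B/F$ follows from $ab\to c=a\to(b\to c)$. Finally, $a\leftrightarrow1=a$. ∎

**Lemma.** (a) *Every state $h$ satisfies $h(a)h(b)\le h(ab)$ and $h(a\leftrightarrow b)\le h(a)\leftrightarrow h(b)$.*

(b) *The termwise product of two gauges is a gauge.*

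*Proof.* (a) By (S) and monotonicity, $h(a\to b)\le h(a)\to h(b)$. Hence
$$h(b)\le h(a\to ab)\le h(a)\to h(ab),$$
which gives the first inequality. The second follows from $h(a\leftrightarrow b)\le h(a\to b)\wedge h(b\to a)$.

(b) Let $c,d$ be gauges. The sequence $(c_nd_n)$ is increasing; let $z$ be an upper bound for it. By monotonicity, $c_nd_k\le z$ for all $n,k$, that is, $c_n\le d_k\to z$. Hence $d_k\to z=1$ for all $k$. So $z$ is an upper bound for $d$, and $z=1$. ∎

## 4. Proof of the theorem

Steps 1 and 2 apply to any state $s:A\to L$. They do not use completeness of $L$.

### Step 1. The definitions become equations

Let $I=\{(n,k)\in\mathbb N^2:n\le k\}$ and
$$F_s=\{u\in A^I:\text{ for some gauge }c,\ \ s(u_{nk})\ge c_n\text{ for all }(n,k)\in I\}.$$
This set is upward closed and contains $1$. If $u,v\in F_s$ have gauges $c,d$, then
$$s(u_{nk}v_{nk})\ge s(u_{nk})s(v_{nk})\ge c_nd_n,$$
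so $uv\in F_s$ by the Lemma. Thus $F_s$ is a filter. Put $A^*=A^I/F_s$.

Define $\alpha,\beta:A^{\mathbb N}\to A^*$ and $\iota:A\to A^*$ by
$$\alpha x=(x_n)_{(n,k)\in I}/F_s,\qquad \beta x=(x_k)_{(n,k)\in I}/F_s,\qquad \iota a=(a)_{(n,k)\in I}/F_s.$$
Each is a reindexing followed by the quotient map, so each is a morphism. The three definitions of Section 1 now say exactly this:
$$\boxed{\begin{aligned}x\sim y&\iff\alpha x=\alpha y,\\ x\text{ converges to }a&\iff\alpha x=\iota a,\\ x\text{ is Cauchy}&\iff\alpha x=\beta x.\end{aligned}}\tag{D}$$

So the Cauchy sequences form a subalgebra of $A^{\mathbb N}$, and $\sim$ is the kernel congruence of $\alpha$. Identifying $[x]$ with $\alpha x$, we obtain
$$\tilde A_s=\{\alpha x:\ \alpha x=\beta x\},\qquad\varphi_s=\iota.$$
In particular, $\tilde A_s$ is a subalgebra of $A^*$, hence a residuated lattice, and $\varphi_s$ is a morphism.

The only upper bound of a gauge is $1$. Hence $\iota a=\iota b$ iff $s(a\leftrightarrow b)=1$. This proves **(4)**; for the "only if" direction, take $b=1$.

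### Step 2. Extending maps

Let $h:A\to C$ and $m:C\to L$ be states with $mh=s$. Apply Step 1 also to $m$, obtaining $C^*=C^I/F_m$ and maps that we again call $\alpha,\beta,\iota$.

Let $h$ act entrywise on sequences and arrays. It is then a state $A^I\to C^I$, and $mh=s$ gives
$$u\in F_s\iff hu\in F_m.\tag{F}$$
Define
$$h^*:A^*\to C^*,\qquad h^*(u/F_s)=(hu)/F_m.$$
This is well defined: if $u\leftrightarrow v\in F_s$, then $hu\leftrightarrow hv\ge h(u\leftrightarrow v)\in F_m$ by the Lemma and (F).

The map $h^*$ inherits from $h$ the identity (S) and the preservation of $0$ and $1$. It preserves order, because when $u/F_s\le v/F_s$ we may replace $u$ by $u\wedge v$. It is faithful by (F). So $h^*$ is a faithful state, and it is a morphism if $h$ is. By definition,
$$h^*\alpha x=\alpha(hx),\qquad h^*\beta x=\beta(hx),\qquad h^*\iota a=\iota h(a).$$
The first two equations show that $h^*$ maps $\tilde A_s$ into $\tilde C_m$.

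Now suppose also that $m$ is faithful and $C$ is $\rho_m$-complete. Then $\iota:C\to\tilde C_m$ is injective by (4) and surjective by (D), so it is an isomorphism. Put
$$\tilde h=\iota^{-1}\circ h^*|_{\tilde A_s}:\ \tilde A_s\to C.$$
Since $\iota\tilde h[x]=\alpha(hx)$, we conclude, using (D):

> **(E)** $\tilde h$ is a faithful state with $\tilde h\varphi_s=h$, and it is a morphism if $h$ is. For every Cauchy sequence $x$, the element $\tilde h[x]$ is the unique $\rho_m$-limit of $(h(x_n))$.

### Step 3. The remaining statements

**(2) and (3).** As $L$ is Cauchy-complete, (E) applies to $(C,m,h)=(L,\mathrm{id}_L,s)$. It shows that $\tilde s[x]=\lim s(x_n)$ is a well-defined faithful state with $\tilde s\varphi_s=s$.

**(5).** If $x,y$ are Cauchy, so is $x\leftrightarrow y$, and
$$\rho_{\tilde s}([x],[y])=\tilde s[x\leftrightarrow y]=\lim\rho_s(x_n,y_n).$$
In particular, this limit exists and depends only on $[x]$ and $[y]$.

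**(6).** We have $\tilde\rho_s(\varphi_s(x_n),\varphi_s(a))=\rho_s(x_n,a)$, so the same gauge works.

**(1).** Only involutivity remains. Taking $b=0$ in (S) shows that a state commutes with $\neg$. Suppose that $L$ is involutive and let $\xi\in\tilde A_s$. Since $\xi\le\neg\neg\xi$, (S) gives
$$\tilde s(\neg\neg\xi\to\xi)=\neg\neg\tilde s(\xi)\to\tilde s(\xi)=1.$$
By faithfulness, $\neg\neg\xi\le\xi$.

**(7).** With $h=f$, (E) gives a morphism $\tilde f$ with $\tilde f\varphi_s=f$. Step 2, applied to the factorization $m=\mathrm{id}_L\circ m$, also gives $m^*:C^*\to L^*$. All the starred maps act entrywise, so $m^*f^*=s^*$. Hence, on $\tilde A_s$,
$$\iota m\tilde f=m^*\iota\tilde f=m^*f^*=s^*=\iota\tilde s.$$
As $\iota:L\to L^*$ is injective, $m\tilde f=\tilde s$.

For uniqueness, let $g$ be any morphism with $mg=\tilde s$ and $g\varphi_s=f$. For $\xi=[x]$ we have
$$\rho_m(f(x_n),g\xi)=mg(\varphi_s(x_n)\leftrightarrow\xi)=\tilde s(\varphi_s(x_n)\leftrightarrow\xi),$$
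which does not depend on $g$. By (E), $(f(x_n))$ converges to $\tilde f\xi$, so it also converges to $g\xi$. The limit is unique, so $g\xi=\tilde f\xi$. ∎

## 5. Complements

Nothing in this section is used above.

### Real-valued states

Give $[0,1]$ the Łukasiewicz operations, so that
$$a\to b=1-a+(a\wedge b),\qquad a\leftrightarrow b=1-|a-b|.$$
A Bosbach state $s:A\to[0,1]$ satisfies $s(0)=0$, $s(1)=1$ and $1+s(a\wedge b)=s(a)+s(a\to b)$. This forces $s(a\wedge b)\le s(a)$, and then (S). So $s$ is a state in our sense.

Taking infima over tails as gauges shows that convergence and the Cauchy condition are the usual ones for the pseudometric $1-\rho_s$. In particular, $[0,1]$ is Cauchy-complete. Thus the other theorem of [1], the universal property of the metric completion [1, Theorem 6.25], is the case $L=[0,1]$ of (7).

### The double-limit form of the Cauchy condition

In [1] the Cauchy condition is written $\lim_{n,k}\rho_s(x_n,x_k)=1$, and the double limit is explained as $\lim_n\lim_k$. The proofs there use the rule that an array dominating one with double limit $1$ again has double limit $1$. The gauge form obeys this rule. A literal iterated limit need not, since the inner limits may fail to exist. We show that using the gauge form loses nothing.

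**If the rule is built into the iterated limit, the same proof works.** Let $N$ be the set of $w\in L^I$ that dominate some $v\in L^I$ with $\lim_n\lim_k v_{nk}=1$. For every state $s$ with values in $L$, call $x$ Cauchy when $(\rho_s(x_n,x_k))\in N$, and put $F_s=\{u:su\in N\}$. The argument of Section 4 then needs only two properties:

- $N$ is a filter;
- an array $w_{nk}=l_n$ lies in $N$ iff $(l_n)$ dominates a gauge.

By the original (D) for $\mathrm{id}_L$, limits in $L$ preserve products and order. Preservation of products gives the first property. For the second, if $l_n\ge v_{nk}$ with $v$ as above, then $l_n\ge\lim_k v_{nk}$, and these inner limits dominate a gauge. Conversely, if $(l_n)$ dominates a gauge, take $v_{nk}=l_n$. So the theorem holds under this reading too.

**If the inner limits are required to exist in $L$, then $\tilde s$ need not exist.** Take the Łukasiewicz algebra $L=\mathbb Q\cap[0,1]$. Convergence in $L$ is ordinary convergence to a rational number. A sequence $(l_n)$ that is Cauchy in this literal sense has a real limit $r$, and $|l_0-r|=\lim_k|l_0-l_k|$ is rational. So $r$ is rational, and $L$ is Cauchy-complete in the literal sense.

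Let $A=L^2$, with the state $s(a,b)=(a+b)/2$. Choose $p_n\uparrow r$ and $q_n\downarrow r$ with $p_n,q_n\in L$ and $r$ irrational, and put $x_n=(p_n,q_n)$. Then
$$\lim_k\rho_s(x_n,x_k)=1-\tfrac12(q_n-p_n)$$
lies in $L$ and tends to $1$. So $x$ is Cauchy in the literal sense, but $(s(x_n))$ has no limit in $L$. The theorem therefore cannot be read in this way.
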